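# Preferential Attachment Degrees Are an Independent Sample up to a Polynomial Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for fitting a power law are derived for independent observations and applied to the dependent degrees of one network. We compare the two sampling laws directly for linear preferential attachment, with any number $m$ of edges per new vertex and any admissible offset. Every event determined by the sorted degrees of the $n$-vertex graph has probability at most $Cn^{3m/2}$ times its probability for $n$ independent draws from the limiting degree law. A guarantee for independent data with a sufficiently small polynomial error therefore holds for the network, whatever the estimator, test, or threshold rule. On an intermediate range of degrees, the network is contiguous to the independent sample if the ratio of the endpoints is bounded, and asymptotically singular to it if the ratio diverges. The degrees of $k$ randomly chosen vertices approach an independent sample in total variation if and only if $k=o(n/\sqrt{\log n})$. At this threshold the likelihood ratio is asymptotically lognormal, and we find the limiting distance in closed form.

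## I. Network degrees and independent samples

A degree sequence is usually analyzed as if it were a random sample. The minimum-distance fit of Clauset et al. [1], the survey of Broido and Clauset [2], and the estimators of Voitalov et al. [3] all rest on theory for independent and identically distributed (iid) observations. The degrees of a growing network have neither property. Old vertices have had longer to collect edges, and an edge gained by one vertex is lost to the others.

For linear preferential attachment (PA) [4], the degree proportions converge to a law with a power tail [5], and the effect of dependence has been examined one statistic at a time. Wang and Resnick [6] drew attention to the missing justification and proved consistency of the Hill estimator for trees. Drees et al. [7] studied threshold selection in PA by simulation. Wang [8] obtained its limit law from a functional central limit theorem, an exponential bound for additive statistics, and a quantitative martingale argument. The covariance in Ref. [8] is smaller than the iid covariance, so the dependence survives in the limit. These results treat sums over vertices and functionals of those sums. They do not bound the probability of a general event.

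Whole laws have been compared in other settings. McKay and Wormald [9] reduced the degree sequence of an Erdős–Rényi graph to a model built from independent binomial variables. For PA, total variation approximations are available for one random vertex [10] and for a fixed number of vertices [11]. The finite de Finetti theorem [12] reaches samples of size $o(\sqrt n)$, and the bounds of Arnese and Lacker [13] for typical marginals do not pass that order. Independence of $o(n)$ coordinates holds in regular mean-field systems [14]. Han and Niles-Weed [15] proved it for random permutations of independent variables whose laws overlap uniformly. PA degrees are dependent before they are permuted, and the laws of old and young vertices are nearly singular.

To use iid theory on a network, one needs a comparison that applies to all statistics at once. It should bound the error made by treating the degrees as independent, and it should identify how much of the data must be examined before that error can be seen.

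## II. Why dependence costs only a polynomial factor

### A. The graph and the reference sample

We work with the sequential model of Ref. [8]. Fix an integer $m\ge1$ and an offset $\delta>-m$, and put
$$
\alpha=2+\delta/m,\qquad \gamma=1/\alpha,\qquad r=m+\delta=m(\alpha-1).
$$
The graph starts with $m$ edges between vertices 1 and 2. Vertex $t\ge3$ sends $m$ edges, one after another, to earlier vertices. Its $i$th edge chooses a given vertex of current degree $D$ with probability
$$
\frac{D+\delta}{m\alpha(t-1)-2m+i-1}.\tag{1}
$$
Write $D_v=m+X_v$ for the degree of vertex $v$ at time $n$, and $N_{>d}$ for the number of degrees exceeding $d$.

The limiting law of $X_v$ at a uniformly chosen vertex is a mixture of negative binomial laws. With $w(x)=\Gamma(r+x)/\{\Gamma(r)x!\}$,
$$
p_u(x)=w(x)u^{\gamma r}(1-u^\gamma)^x,\qquad
\pi(x)=\int_0^1p_u(x)\,du=\frac{\alpha\Gamma(r+\alpha)\Gamma(x+r)}{\Gamma(r)\Gamma(x+r+\alpha+1)}.\tag{2}
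$$
If $W$ has the Gamma law with shape $r$ and rate one, then $p_u$ is the Poisson law with random mean $W(u^{-\gamma}-1)$. The parameter $u$ plays the role of a relative birth time. The degree tail $\overline F(d)=\sum_{m+x>d}\pi(x)$ equals $(c/d)^\alpha\{1+O(1/d)\}$, where $c^\alpha=\Gamma(r+\alpha)/\Gamma(r)$. By the *iid sample* we mean $n$ independent degrees with this law.

### B. The probability of a degree sequence

For an attainable vector $x=(x_1,\ldots,x_n)$, put $S_v=x_1+\cdots+x_v-m(v-2)$. When $v\ge2$, this is the number of edges joining the first $v$ vertices to later ones. Counting the histories that produce $x$ gives
$$
\mathbb P(X=x)=\frac1{Z_n}\prod_{v=1}^nw(x_v)\prod_{v=2}^{n-1}\frac{S_v!}{(S_v-m)!},\tag{3}
$$
where $Z_n$ is the product of the denominators in Eq. (1).

Each factor in the second product is at most $S_v^m$. This function is log-concave, so it lies below each exponential tangent to it. Since $S_v$ is affine in $x$, replacing the factors by exponentials removes the interaction between vertices. Jensen's inequality gives a lower bound of the same exponential form for the iid sample listed in order of birth time. The resulting constants cancel to exponential order and leave a power of $n$.

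**Theorem 1.** *Fix $m\ge1$ and $\delta>-m$. Let $P_n$ and $Q_n$ be the laws of the sorted degrees of the PA graph and of the iid sample. There is a constant $C=C(m,\delta)$ such that, for every $n\ge3$ and every set $A$ of sorted degree sequences,*
$$
P_n(A)\le Cn^\kappa Q_n(A),\qquad \kappa=\frac{3m}2-\frac{m-1}{2\alpha}.\tag{4}
$$

Section S2 of the Supplemental Material proves Eqs. (3) and (4). Some power of $n$ is necessary. The PA degrees always sum to $2m(n-1)$, whereas the iid sum takes any given value with probability $O(n^{-1/2})$.

### C. Consequences for tail fitting

Theorem 1 places no condition on the event. It applies to concentration and anticoncentration bounds alike, and to procedures that use independent auxiliary randomness, such as a bootstrap. Every statistic $\Psi$ of the sorted degrees satisfies
$$
\|\Psi\|_{L^q(P_n)}\le(Cn^\kappa)^{1/q}\|\Psi\|_{L^q(Q_n)},\tag{5}
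$$
and the factor is bounded when $q\ge\log n$. If $\sum_nn^\kappa Q_n(A_n)<\infty$, then almost surely only finitely many of the events $A_n$ occur as the network grows.

Threshold selection gives an example. For decreasing order statistics $D_{(i)}$, define
$$
\widehat\alpha_j^{-1}=\frac1j\sum_{i\le j}\log\frac{D_{(i)}}{D_{(j+1)}},\qquad
\mathcal D_j=\sup_{y\ge1}\left|\frac{N_{>yD_{(j+1)}}}j-y^{-\widehat\alpha_j}\right|,
$$
with $\mathcal D_j=\infty$ when the sum vanishes. Let $\widehat\jmath$ minimize $\mathcal D_j$ over $2\le j<n$.

**Corollary 1.** *For every $K>0$ there is a constant $C$ such that, for all large $n$,*
$$
P_n\left\{|\widehat\alpha_{\widehat\jmath}-\alpha|>Cn^{-1/(\alpha+2)}\log^2n\right\}\le n^{-K}.\tag{6}
$$
*In particular, the error is $O(n^{-1/(\alpha+2)}\log^2n)$ almost surely.*

Reference [8] proves the rate without the logarithm, in probability. Equation (6) adds control of rare failures, and its proof involves only multinomial probabilities.

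## III. Where the dependence can be detected

### A. A bounded range of degree scales

We first recall the Gaussian limit in Ref. [8]. If $d\to\infty$ and $K_n=n(c/d)^\alpha\to\infty$, then in the PA graph
$$
\mathbb G_n(x)=K_n^{-1/2}\{N_{>dx}-n\overline F(dx)\},\qquad x\ge1,
$$
converges weakly in the uniform norm to a centered Gaussian process $\mathbb G$ with covariance
$$
(x\vee y)^{-\alpha}-\left(1+\frac1m\right)\int_0^\infty\mathbb P(W>cxu^\gamma)\,\mathbb P(W>cyu^\gamma)\,du.\tag{7}
$$
The iid sample has only the first term. A weak limit of this kind leaves open whether finer features, such as the counts at individual degrees, separate the two models. The following theorem shows that they do not when the range of degrees has bounded logarithmic width. Recall that $P_n'$ is contiguous to $Q_n'$ if $Q_n'(A_n)\to0$ implies $P_n'(A_n)\to0$.

**Theorem 2.** *Let $d_-\le d_+$ be integer sequences with $d_-/\log n\to\infty$ and $d_+=o(n^{1/\alpha})$. Consider the vector $(N_{>d})_{d_-\le d\le d_+}$.*

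*(i) If $d_+/d_-$ is bounded, its PA law is contiguous to its iid law.*

*(ii) If $d_+/d_-\to\infty$, the total variation distance between these laws tends to one.*

The proof is in Sec. S4. Part (i) transfers limit theory. Suppose a statistic of the counts between $d$ and $Ld$ equals $\Psi(\mathbb G_n)+o_{\mathbb P}(1)$ for iid data, where $\Psi$ is a continuous functional of the path on $[1,L]$. The same expansion then holds in the network, and the limit there is $\Psi(\mathbb G)$. No remainder has to be estimated again under dependence.

### B. The sample size at which independence fails

Let $P_{n,k}$ be the joint law of $X_v$ at $k$ vertices drawn uniformly without replacement. Sampling multiplies the relative size of the second term in Eq. (7) by $k/n$. Each dyadic range of degrees should then carry information of order $(k/n)^2$, and the number of ranges is of order $\log n$. This count suggests a transition at $k\asymp n/\sqrt{\log n}$. Theorem 3 confirms it against all tests. Define
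$$
\varsigma=\left(1+\frac1m\right)\frac{\Gamma(2r+\alpha)^2}{\Gamma(r)\Gamma(r+\alpha)\sqrt{2\alpha\,\Gamma(4r+2\alpha)}},\tag{8}
$$
and let $\Phi$ be the standard normal distribution function.

**Theorem 3.** *Fix $m\ge1$ and $\delta>-m$. If $1\le k\le n$ and $k\sqrt{\log n}/n\to\lambda\in[0,\infty]$, then*
$$
d_{\rm TV}(P_{n,k},\pi^{\otimes k})\longrightarrow2\Phi(\varsigma\lambda/2)-1.\tag{9}
$$
*For $0<\lambda<\infty$, the log likelihood ratio converges under $\pi^{\otimes k}$ to $N(-\varsigma^2\lambda^2/2,\ \varsigma^2\lambda^2)$.*

For the Barabási–Albert tree, $\varsigma^2=9/140$, and the limiting distance at $\lambda=1$ is about $0.10$. The proof in Sec. S5 also gives the asymptotically optimal test. It is a sum over pairs of sampled degrees, and it favors PA when the sample is spread more evenly across scales than independent draws would be.

## IV. Scope and implications

### A. Using results proved for independent data

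The three theorems serve different purposes. Theorem 1 carries bounds with small polynomial error to the complete degree sequence. Theorem 2 carries stochastic expansions on a bounded range of scales, after which Eq. (7) supplies the covariance. Theorem 3 carries every asymptotic probability statement, with its iid constants, to a random sample of $o(n/\sqrt{\log n})$ vertices. On such a sample, a test or confidence interval has the same limiting level or coverage as it has for independent draws from $\pi$.

### B. Limitations

The reference law is $\pi$, which is not an exact Pareto law. The finite-degree bias analyzed in Ref. [8] is therefore present on both sides of each comparison. The results concern degrees and say nothing about statistics that use adjacency. The proofs rely on the deterministic denominators in Eq. (1), and they do not cover nonlinear attachment rules or random numbers of new edges. We do not claim that $\kappa$ is the smallest possible exponent, and we have not evaluated $C$ or the finite-size accuracy of Eq. (9).

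# Supplemental Material

## S1. Conventions and notation

Constants $C$ may depend on $m$, $\delta$, and other fixed parameters. An $O_{\mathbb P}$ bound involving a vertex $v$ is uniform over the stated range of $v$. "With high probability" means with probability tending to one. The variables $W,W_1,W_2,\ldots$ are independent Gamma variables with shape $r$ and rate one. We write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ and $\chi^2(P\|Q)=\int(dP/dQ-1)^2dQ$. Let $g_a$ be the density of $e^aW$, and put
$$
\ell_a(x)=g_a(x)/g_0(x)=\exp\{-ra+x(1-e^{-a})\}.
$$

Apart from textbook facts and the limit (7), which is used only for Theorem 2(ii), the proofs use four published results.

*The Pólya urn representation* ([16]; [17, Theorem 5.10]). Let $\psi_1=1$, and let $\psi_v$, $v\ge2$, be independent Beta$(r,\,m\alpha v-2m-r)$ variables. The PA graph can be generated so that, given $\psi$, its edges are independent and each edge of vertex $t\ge3$ chooses $v<t$ with probability
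$$
q_{tv}=\psi_vA_{vt},\qquad A_{vt}=\prod_{v<s<t}(1-\psi_s).\tag{S1}
$$

*Hardy's inequalities* [18]. For real sequences, $\sum_i(\sum_{j\ge i}|x_j|/j)^2\le4\sum_jx_j^2$. The kernel $1/(s\vee t)$ has operator norm 4 on $L^2(0,\infty)$.

*Daniels' bound* [19]. The empirical distribution function $F_k$ of $k$ independent uniform variables on $(0,1)$ satisfies $\mathbb P\{\sup_uF_k(u)/u>L\}\le1/L$.

*De Jong's theorem* [20, Proposition 3.2]. Let $Y_1,\ldots,Y_k$ be iid, with a law that may depend on $n$, and let $k\to\infty$. Call a sequence of symmetric kernels $\mathcal H=\mathcal H(Y_1,Y_2)$ *diffuse* if
$$
k^2\mathbb E\mathcal H^2=O(1),\quad k^2\mathbb E\mathcal H^4\to0,\quad k^3\mathbb E\big(\mathbb E[\mathcal H^2\mid Y_1]\big)^2\to0,\quad k\|\mathcal H\|_{\rm op}\to0.\tag{S2}
$$
If also $\mathbb E[\mathcal H\mid Y_1]=0$ and $k^2\mathbb E\mathcal H^2/2\to s^2$, then $\sum_{i<j}\mathcal H(Y_i,Y_j)\Rightarrow N(0,s^2)$. Indeed, the fourth-moment sums that de Jong requires to vanish are controlled by the second and third quantities in (S2) and by $k^4\|\mathcal H\|_{\rm op}^2\mathbb E\mathcal H^2$.

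Each condition in (S2) bounds a norm. Diffuseness is therefore preserved by linear combinations. By Jensen's inequality, it is also preserved by conditional expectation given $(\varphi(Y_1),\varphi(Y_2))$, for any measurable map $\varphi$.

## S2. Comparison for the complete degree sequence

### A. The exact probability

Every history with final counts $x$ has probability $Z_n^{-1}\prod_vx_v!\,w(x_v)$. To count these histories, choose the incoming edges of the vertices $n,n-1,\ldots,2$ in turn, and give the remaining edges to vertex 1. Exactly $S_v$ edges are available to $v$. Since $S_2-x_2=x_1$, $S_n=0$, and $S_v-x_v=S_{v-1}-m$, the number of histories is
$$
\prod_{v=2}^n\binom{S_v}{x_v}=\frac1{\prod_{v=1}^nx_v!}\prod_{v=2}^{n-1}\frac{S_v!}{(S_v-m)!}.
$$
This proves (3). Also $Z_n=\prod_{s=2}^{n-1}\prod_{i=0}^{m-1}(m\alpha s-2m+i)$ and $\sum_{i=0}^{m-1}(i-2m)=-m(3m+1)/2$. Stirling's formula gives
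$$
\log Z_n=m(n-2)\log\frac{m\alpha n}e+\left\{\frac{3m}2-\frac{\gamma(3m+1)}2\right\}\log n+O(1).\tag{S3}
$$

### B. Proof of Theorem 1

We compare labeled vectors first and sort them at the end. Let $U_{(1)}<\cdots<U_{(n)}$ be uniform order statistics, and define
$$
Q^\uparrow(x)=\mathbb E\prod_{v=1}^np_{U_{(v)}}(x_v).
$$
By (2), this is the law of an iid sample from $\pi$, listed in order of its latent uniform variables. Put $\theta(u)=-\log(1-u^\gamma)$, $\theta_v=\mathbb E\theta(U_{(v)})$, and $\bar\theta=\int_0^1\theta(u)\,du$. Since $\sum_v\mathbb E\log U_{(v)}=-n$, Jensen's inequality gives
$$
Q^\uparrow(x)\ge\exp\Big(-\gamma rn-\sum_v\theta_vx_v\Big)\prod_vw(x_v).
$$
Let $x$ be attainable in the PA graph, and put $\beta_v=\theta_{v+1}-\theta_v>0$. We have $x_v=S_v-S_{v-1}+m$, with $S_0=2m$, $S_1\ge0$, and $S_n=0$. Summation by parts yields
$$
\sum_v\theta_vx_v=mn\bar\theta-2m\theta_1-\sum_{v=1}^{n-1}\beta_vS_v\le mn\bar\theta-\sum_{v=2}^{n-1}\beta_vS_v.
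$$
Now use $S!/(S-m)!\le S^m$, $S^me^{-\beta S}\le\{m/(e\beta)\}^m$, and $\gamma r=m(1-\gamma)$. Equation (3) gives
$$
\frac{\mathbb P(X=x)}{Q^\uparrow(x)}\le\frac{e^{mn(1-\gamma+\bar\theta)}}{Z_n}\prod_{v=2}^{n-1}\left(\frac m{e\beta_v}\right)^m.\tag{S4}
$$
The right side does not depend on $x$, and it remains to evaluate it.

The interval $(U_{(v)},U_{(v+1)})$ contains $u$ with probability $\binom nvu^v(1-u)^{n-v}$. Hence $\beta_v=\mathbb E\theta'(\mathsf B_v)/(n+1)$, where $\mathsf B_v$ has the Beta$(v+1,n-v+1)$ law. Write
$$
\log\theta'=\log\gamma+\phi,\qquad\phi(u)=(1-\gamma)\log(1/u)+\theta(u).
$$
A second use of Jensen's inequality gives $-\log\beta_v\le\log\{\alpha(n+1)\}-\mathbb E\phi(\mathsf B_v)$.

The densities of $\mathsf B_0,\ldots,\mathsf B_n$ sum to $n+1$, so $\sum_{v=0}^n\mathbb E\phi(\mathsf B_v)=(n+1)(1-\gamma+\bar\theta)$. Since $\theta(u)=-\log(1-u)+O(1)$, the terms $v=0$ and $v=1$ each equal $(1-\gamma)\log n+O(1)$, and the term $v=n$ equals $\log n+O(1)$. Therefore
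$$
-\sum_{v=2}^{n-1}\log\beta_v\le(n-2)\log(\alpha n)-n(1-\gamma+\bar\theta)+(3-2\gamma)\log n+O(1).
$$
Substitute this bound and (S3) into the logarithm of (S4). The terms of order $n\log n$ and $n$ cancel, leaving
$$
\left\{m(3-2\gamma)-\frac{3m}2+\frac{\gamma(3m+1)}2\right\}\log n+O(1)=\kappa\log n+O(1).
$$
Thus $\mathbb P(X=x)\le Cn^\kappa Q^\uparrow(x)$ for every $x$. Summing over the vectors whose sorted degrees lie in $A$ proves (4). ∎

### C. Proof of Corollary 1

Since $K$ is arbitrary, Theorem 1 reduces the claim to the iid sample. By Bernstein's inequality and a union bound, the following hold outside an event of probability $n^{-K}$. The largest degree is at most $n^C$. For every $d$, each of $N_{>d}$ and $N_{=d}=N_{>d-1}-N_{>d}$ differs from its mean $\mu$ by at most $C(\sqrt{\mu\log n}+\log n)$. We work on this event.

For $j\ge\log^3n$, put $d=D_{(j+1)}$ and $e_j=\sqrt{\log n/j}+(j/n)^\gamma$. The inequalities $N_{>d}\le j<N_{>d-1}$ give $d\asymp(n/j)^\gamma$ and $n(c/d)^\alpha/j=1+O(e_j)$. Consequently
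$$
N_{>dy}/j=y^{-\alpha}+O(e_jy^{-\alpha/2}+\log n/j),\qquad y\ge1.
$$
Integrating against $dy/y$ up to $n^C$ gives $\widehat\alpha_j^{-1}=\gamma+O(e_j)$. When $e_j$ is small, it follows that $|\widehat\alpha_j-\alpha|+\mathcal D_j=O(e_j)$. Comparison with the rank $a=\lfloor n^{2/(\alpha+2)}\rfloor$ shows that $\mathcal D_{\widehat\jmath}\le e_*:=C\sqrt{\log n/a}$.

The fitted survival function is continuous, so $\mathcal D_j$ is at least half of any jump of the empirical one. Thus $\mathcal D_j\ge1/(2j)$ for every $j$, and $\mathcal D_j\ge N_{=d+1}/(2j)\ge(j/n)^\gamma/C$ for $j\ge a$. Hence $\widehat\jmath\ge1/(2e_*)$ and $(\widehat\jmath/n)^\gamma\le Ce_*$.

It remains to exclude an unusually good fit at a small rank. Fix $1/(2e_*)\le j\le a$. Choose a deterministic integer $b\asymp(n/j)^\gamma$ that exceeds $d$ on our event, and divide $(b,2b]$ into $J=\lceil\log^2n\rceil$ integer intervals of comparable length. Each has expected count of order $j/J$. By successive conditioning on binomial counts, any given vector of interval counts with sum at most $j$ has probability at most $(C\sqrt{J/j})^J$.

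Suppose $\mathcal D_j\le u/\sqrt j$, where $u=u_0/\log n$. Specify $d$, and round $\widehat\alpha_j\in[\alpha/2,2\alpha]$ to a multiple of $1/n$. This places the count vector in one of $O(n^2)$ deterministic boxes, each with at most $(5u\sqrt j)^J$ integer points. The probability is at most $Cn^2(Cu\sqrt J)^J$, which is at most $Cn^22^{-J}$ for a small constant $u_0$. A union bound over $j$ now gives $\widehat\jmath\ge a/(C\log^3n)$ outside a further event of probability $n^{-K}$. Therefore $e_{\widehat\jmath}\le Ca^{-1/2}\log^2n$, which proves (6). The almost sure bound follows from the Borel–Cantelli lemma. ∎

## S3. Approximation of the growth process

### A. Three comparison lemmas

The first lemma compares two laws one coordinate at a time. It is a form of the predictable criteria in Ref. [21, Chapter V], stated so that the filtration may contain unobserved variables.

**Lemma S1.** *For each $n$, let $Y_1,\ldots,Y_J$ be adapted to $(\mathcal F_j)$, and let $P_j$ be the conditional law of $Y_j$ given $\mathcal F_{j-1}$. Let $Q$ be another law on such sequences, and let $Q_j$ be its $j$th transition kernel evaluated at $Y_1,\ldots,Y_{j-1}$.*

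*(a) If $\sum_jH^2(P_j,Q_j)\to0$ in probability, the total variation distance between the law of $Y$ and $Q$ tends to zero.*

*(b) If $\sum_j\chi^2(P_j\|Q_j)=O_{\mathbb P}(1)$, the law of $Y$ is contiguous to $Q$.*

*Proof.* For nonnegative adapted $x_j$, stopping before the sum of conditional means exceeds $b$ gives
$$
\mathbb P\Big(\sum_jx_j>a\Big)\le\frac ba+\mathbb P\Big(\sum_j\mathbb E[x_j\mid\mathcal F_{j-1}]>b\Big).\tag{S5}
$$
The same stopping argument bounds a martingale in terms of its conditional variances.

Let $L_j$ be the density of $Q_j$ divided by that of $P_j$, evaluated at $Y_j$, and put $L=\prod_jL_j$. Conditioning backward from $j=J$ shows that $\mathbb E[L\mathbf1\{Y\in A\}]\le Q(A)$. Thus, for $x>0$,
$$
\mathbb P(Y\in A)\le Q(A)/x+\mathbb P(L<x).\tag{S6}
$$
In case (a), $\sqrt{L_j}-1$ has conditional mean $-H^2(P_j,Q_j)/2$ and conditional second moment at most $H^2(P_j,Q_j)$. The sum of these variables and the sum of their squares both tend to zero in probability. Hence $L\to1$ in probability, and (S6) proves the claim.

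In case (b), $-\log L_j$ has conditional mean in $[0,\chi^2(P_j\|Q_j)]$. Its conditional second moment has the same upper bound, because $x\log^2x\le(x-1)^2$. Hence $\log L=O_{\mathbb P}(1)$, and (S6) gives contiguity. ∎

The second lemma replaces independent edge choices by Poisson counts. Roos [22] proved a total variation bound of this kind. We include a short proof by the Charlier–Parseval method [23].

**Lemma S2.** *In finitely many independent trials $e$, let category $v$ occur with probability $q_{ev}$. For a set $\mathcal V$ of categories, let $X_v$ be the counts and $\Lambda_v=\sum_eq_{ev}>0$ their means. If $\varepsilon=\sum_{v\in\mathcal V}\sum_eq_{ev}^2/\Lambda_v<1$, the $\chi^2$ divergence of $(X_v)_{v\in\mathcal V}$ from independent Poisson variables with the same means is at most $\varepsilon/(1-\varepsilon)$.*

*Proof.* The orthonormal Charlier polynomials $C_{\mathbf j}$ of the Poisson product law satisfy
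$$
\sum_{\mathbf j}C_{\mathbf j}(x)\frac{z^{\mathbf j}}{\sqrt{\mathbf j!}}=\prod_{v\in\mathcal V}(1+z_v/\sqrt{\Lambda_v})^{x_v}e^{-z_v\sqrt{\Lambda_v}}.
$$
The expectation at $x=X$ is $F(z)=\prod_e(1+y_e)e^{-y_e}$, where $y_e=\sum_{v\in\mathcal V}q_{ev}z_v/\sqrt{\Lambda_v}$. For independent standard complex Gaussian $z_v$, the monomials $z^{\mathbf j}/\sqrt{\mathbf j!}$ are orthonormal. Parseval's identity gives $1+\chi^2=\mathbb E|F(z)|^2$.

Now $|(1+y)e^{-y}|^2\le e^{|y|^2}$, and $\sum_e|y_e|^2$ is a nonnegative Hermitian form in $z$ with trace $\varepsilon$. If its eigenvalues are $\varepsilon_i$, then $\mathbb E|F(z)|^2\le\prod_i(1-\varepsilon_i)^{-1}\le(1-\varepsilon)^{-1}$. ∎

The third lemma concerns small changes of scale in a Gamma law. Put $G_v=m\alpha v\psi_v$ for $v\ge2$.

**Lemma S3.** *(a) For all real $a,b$, $H^2(g_a,g_b)\le C(a-b)^2$.*

*(b) For $|a|\le1/10$, $\|\ell_a(x)-1-a(x-r)\|_{L^2(g_0)}\le Ca^2$.*

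*(c) For $|a|\le1/10$ and large $v$, the density of $e^aG_v$ relative to $g_0$ is within $C(|a|+1/v)$ of one in $L^4(g_0)$.*

*(d) If $\xi$ is a random variable with mean $\bar\xi$, then $H^2(\mathbb Eg_\xi,g_{\bar\xi})\le C\,\mathbb E(\xi-\bar\xi)^4$.*

*Proof.* Part (a) follows from $\int\sqrt{g_ag_b}=\cosh\{(a-b)/2\}^{-r}$. Part (b) is Taylor's formula, since $\ell_a(x)\le Ce^{x/10}$.

For (c), put $b=m\alpha v$. The density of $G_v$ relative to $g_0$ is
$$
\rho_v(x)=\{1+O(1/v)\}\,e^x(1-x/b)_+^{\,b-2m-r-1}.
$$
It equals $1+O\{(1+x^2)/v\}$ for $x\le\sqrt v$, and for large $v$ it is at most $Ce^{x/40}$ everywhere. Thus $|\rho_v(x)-1|\le Ce^{x/20}/v$. The relative density of $e^aG_v$ is $\ell_a(x)\rho_v(e^{-a}x)$. It differs from one by at most $C(|a|+1/v)e^{x/5}$, which proves (c).

For (d), rescale so that $\bar\xi=0$, and let $\xi'=\xi\mathbf1\{|\xi|\le1/10\}$. Then $H^2(\mathbb Eg_\xi,\mathbb Eg_{\xi'})\le2\mathbb P(|\xi|>1/10)\le C\mathbb E\xi^4$. Since $|\mathbb E\xi'|\le10\mathbb E\xi^2$, part (b) gives $\chi^2(\mathbb Eg_{\xi'}\|g_0)\le C(\mathbb E\xi^2)^2$. The triangle inequality for $H$ completes the proof. ∎

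The bound on $\rho_v$ also shows that the $G_v$ have uniformly exponential tails. In particular, $G_v=O(\log v)$ almost surely. Their means are $r+O(1/v)$.

### B. Conditional mean degrees

Let $\Lambda_v=\mathbb E[X_v\mid\psi]$. For $v\ge2$, Eq. (S1) gives
$$
\Lambda_v=G_vz_v,\qquad z_v=\frac\gamma v\sum_{t=v+1}^nA_{vt}.
$$
The factor $z_v$ depends only on $\psi_s$ with $s>v$. Put $\varepsilon_v=m\sum_tq_{tv}^2/\Lambda_v$, with $\varepsilon_n=0$. Vertex $n$ has $X_n=\Lambda_n=0$ and is omitted whenever Lemma S2 is applied.

Independently of the graph, take $T_1,\ldots,T_n$ iid uniform on $(0,n)$, with order statistics $t_1<\cdots<t_n$. Put $\mu(t)=(n/t)^\gamma-1$. Conditionally independent Poisson variables with means $W_v\mu(t_v)$ have the law $Q^\uparrow$. The next lemma describes the relative error
$$
\eta_v=\log\{z_v/\mu(t_v)\}
$$
in terms of
$$
\eta_v^\circ=\gamma\frac{t_v-v}v-\frac\gamma mB_v,\qquad B_v=\sum_{s=v+1}^\infty\frac{G_s-r}s.
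$$

**Lemma S4.** *Let $\iota=\min(\gamma/2,1-\gamma)$.*

*(a) For each fixed $v\ge1$, $n^\gamma/\Lambda_v=O_{\mathbb P}(1)$. Uniformly in $v\ge2$, $z_v=O_{\mathbb P}\{(n/v)^\gamma\}$. For any deterministic $j\le n$, $\sum_{v=2}^j\varepsilon_v=O_{\mathbb P}\{(j/n)^\iota\}$.*

*(b) We have $\mathbb E(\eta_v^\circ)^2\le C/v$. Over the vertices $v\ge2$ with $t_v\le n/2$,*
$$
\eta_v=O_{\mathbb P}(v^{-2/5}),\qquad\sum_v(\eta_v-\eta_v^\circ)^2=O_{\mathbb P}(1).
$$

*(c) Over the vertices with $t_v>n/2$, $\sum_v\{\sqrt{z_v}-\sqrt{\mu(t_v)}\}^2=O_{\mathbb P}(1)$.*

*Proof.* The Beta laws of the order statistics and their representation by exponential partial sums give
$$
\mathbb E(t_v-v)^2\le C\min(v,n-v+1),\qquad t_v-v=O_{\mathbb P}(v^{3/5}),\qquad \frac{t_v}v+\frac v{t_v}=O_{\mathbb P}(1).\tag{S7}
$$
With high probability, $t_v\le n/2$ implies $v\le2n/3$, and $t_v>n/2$ implies $v>n/3$.

We have $\mathbb EB_v^2\le C/v$, which with (S7) proves the moment bound in (b). The series $\sum_s(G_s-r)s^{-3/5}$ converges almost surely, so summation by parts gives $B_v=O(v^{-2/5})$ almost surely. Expanding $\log(1-\psi_s)$ and using $\gamma r/m=1-\gamma$ yields
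$$
A_{vt}=(v/t)^{1-\gamma}\exp\left\{-\frac\gamma m(B_v-B_{t-1})+O(v^{-4/5})\right\},\tag{S8}
$$
almost surely, uniformly in $t>v\ge1$. The first two assertions in (a) follow.

Let $\langle\cdot\rangle_v$ denote the average over $v<t\le n$ with weights proportional to $t^{\gamma-1}$. Treating $v\le n/2$ and $v>n/2$ separately shows that $\langle(v/t)^\iota\rangle_v\le C(v/n)^\iota$. By (S8),
$$
\varepsilon_v=\psi_v\frac{\sum_tA_{vt}^2}{\sum_tA_{vt}}\le O_{\mathbb P}(1)\,\psi_v(v/n)^\iota.
$$
Since $\mathbb E\psi_v\le C/v$, this proves the rest of (a).

For $v<n$, $\gamma v^{-\gamma}\sum_{t=v+1}^nt^{\gamma-1}=\mu(v)e^{O(1/v)}$. Averaging (S8) gives
$$
\log\frac{z_v}{\mu(v)}=-\frac\gamma mB_v+\frac\gamma m\langle B_{t-1}\rangle_v+O_{\mathbb P}(v^{-4/5}).\tag{S9}
$$
By Minkowski's inequality, $\|\langle B_{t-1}\rangle_v\|_2\le Cv^{-1/2}(v/n)^\iota$. The squares of the last two terms in (S9) therefore sum to $O_{\mathbb P}(1)$. For $t_v\le n/2$, Taylor's formula and (S7) give
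$$
\log\frac{\mu(v)}{\mu(t_v)}=\gamma\frac{t_v-v}v+O_{\mathbb P}\left\{v^{-4/5}+\Big(\frac vn\Big)^\gamma\frac{|t_v-v|}v\right\}.
$$
The squares of these remainders also sum to $O_{\mathbb P}(1)$. Every term in the last two displays is $O_{\mathbb P}(v^{-2/5})$, and adding them proves (b).

For (c), Eq. (S9) gives $\sum_{v>n/3}\{\sqrt{z_v}-\sqrt{\mu(v)}\}^2=O_{\mathbb P}(1)$. For $n/3<v<n$ and $t_v>n/2$,
$$
\{\sqrt{\mu(v)}-\sqrt{\mu(t_v)}\}^2\le\frac{\{\mu(v)-\mu(t_v)\}^2}{\mu(v)}\le\frac{C(t_v-v)^2}{n(n-v)}.
$$
The last expression has mean at most $C/n$. The term $v=n$ is bounded. ∎

## S4. Ranges of degree scales

### A. Proof of Theorem 2(i)

The counts in the theorem are functions of the clipped degrees $Y_v=\min\{\max(D_v,d_-),d_++1\}$. We compare these with the clipped degrees under $Q^\uparrow$.

We first discard the oldest and youngest vertices. By Lemma S4(a) and $d_+=o(n^\gamma)$, each fixed vertex has $Y_v=d_++1$ with high probability. Hence this holds for all $v<j_0$ if $j_0\to\infty$ slowly enough. Next put $j_1=\lceil n(\log n/d_-)^{\alpha/2}\rceil=o(n)$. Then
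$$
\max_{v>j_1}\Lambda_v=O_{\mathbb P}(\sqrt{d_-\log n})=o_{\mathbb P}(d_-).
$$
The conditional Chernoff bound $\mathbb P(X_v\ge x\mid\psi)\le(e\Lambda_v/x)^x$ and a union bound give $Y_v=d_-$ for all $v>j_1$, with high probability. Both arguments also apply under $Q^\uparrow$, with means $W_v\mu(t_v)$. It suffices to treat $j_0\le v\le j_1$.

By Lemmas S2 and S4(a), we may take these $X_v$ to be conditionally independent Poisson variables with means $G_ve^{\eta_v}\mu(t_v)$. Reveal all $T_j$ first. Then reveal $\psi_v$ and $Y_v$ in decreasing order of $v$. When $v$ is reached, $\eta_v$ is known and $G_v$ is independent of the past. With high probability, $|\eta_v|\le1/10$ throughout the range.

Let $\ell$ be the conditional density of $G_ve^{\eta_v}$ relative to $g_0$. Under the reference law, let $\mathcal E$ be the less likely of the events $\{Y_v\ne d_-\}$ and $\{Y_v\ne d_++1\}$, and let $\varpi_v$ be its probability given $t_v$. Clipping merges the complement of $\mathcal E$ into one value. If $\varpi_v\le1/2$, the Cauchy–Schwarz inequality bounds the conditional $\chi^2$ divergence of $Y_v$ by
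$$
\mathbb E[(\ell(W)-1)^2\mathbf1_{\mathcal E}]+\frac{\{\mathbb E[(\ell(W)-1)\mathbf1_{\mathcal E}]\}^2}{1-\varpi_v}\le2\|\ell-1\|_{L^4(g_0)}^2\sqrt{\varpi_v}.
$$
If $\varpi_v>1/2$, the final bound follows from $\chi^2\le\|\ell-1\|_{L^2(g_0)}^2$. By Lemma S3(c), it is at most $C(\eta_v^2+v^{-2})\sqrt{\varpi_v}$.

A Poisson variable with mean $W\mu$ exceeds $d_--m$ with probability at most $C\mu/d_-$. Its Laplace transform at $1/d_+$ shows that it is at most $d_+$ with probability at most $C(d_+/\mu)^r$. By (S7), $\sqrt{\varpi_v}=O_{\mathbb P}(\omega_v)$, where
$$
\omega_v=\min\left\{\Big(\frac{(n/v)^\gamma}{d_-}\Big)^{1/2},\ 1,\ \Big(\frac{d_+}{(n/v)^\gamma}\Big)^{r/2}\right\},\qquad\sum_v\frac{\omega_v}v\le C\Big(1+\log\frac{d_+}{d_-}\Big).
$$
Lemma S4(b) now gives $\sum_v\omega_v(\eta_v^2+v^{-2})=O_{\mathbb P}(1)$. Lemma S1(b) proves contiguity. ∎

### B. Proof of Theorem 2(ii)

Fix $J$. For $0\le j<J$, take the number of degrees in $(2^jd_-,2^{j+1}d_-]$, subtract its iid mean, and divide by the square root of that mean. For large $n$, these variables are functions of the vector in the theorem. Under the iid law they converge to independent standard normal variables.

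By (7), their PA limit is centered Gaussian with covariance $\mathbf1\{i=j\}-(1+1/m)\langle\varphi_i,\varphi_j\rangle$. Here
$$
\varphi_j(u)=2^{j\alpha/2}\varphi_0(2^{j\alpha}u),\qquad\varphi_0(u)=(1-2^{-\alpha})^{-1/2}\,\mathbb P(cu^\gamma<W\le2cu^\gamma),
$$
and the inner product is that of $L^2(0,\infty)$. The $\varphi_j$ are unitary dilations of one nonzero function. Thus the limiting sequence is stationary, its variance is less than one, and its covariances tend to zero at large lags. As $J\to\infty$, the average of its squares tends in probability to this variance, whereas the iid average tends to one. Letting $n\to\infty$ and then $J\to\infty$ proves the claim. ∎

## S5. Random samples of vertices

The distance in (9) is nondecreasing in $k$, so the cases $\lambda=0$ and $\lambda=\infty$ follow from the others. Assume $0<\lambda<\infty$, and put
$$
p=k/n,\qquad\rho=(\log n)^{-2/5},\qquad I=[1/\rho,\,n/2].
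$$
Then $p^2\log n\to\lambda^2$, $p/\rho\to0$, and $\rho^3\log n\to0$.

The squares of the errors $\eta_v$ sum to order $p\log n$ over the sample, which diverges. Most of this sum comes from unsampled vertices, and we must average over them before comparing laws. After that step we expand a likelihood ratio with latent variables, remove those variables, and compute the remaining variance.

### A. Sampled and unsampled vertices

Let $R_j$ be the rank of $T_j$, and take $R_1,\ldots,R_k$ as the sampled vertices. The ranks are independent of $\psi$ and $(t_v)$. Hence, for nonnegative variables $e_v$ determined by $\psi$ and $(t_v)$,
$$
\sum_ve_v=O_{\mathbb P}(x_n)\quad\Longrightarrow\quad\sum_{i\le k}e_{R_i}=O_{\mathbb P}(px_n).\tag{S10}
$$
With high probability $t_1<1/\rho$. By Daniels' bound, also with high probability,
$$
\#\{i\le k:T_i\le t\}\le\rho t\quad\text{for all }t>0.\tag{S11}
$$
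On this event the $j$th smallest sampled time is at least $j/\rho$.

For $t\in I$, define
$$
a_0(t,s)=-\frac\gamma t\left(\mathbf1\{s\le t\}-\frac tn\right),\qquad a_1(t,s)=\frac{\mathbf1\{t<s\le n/2\}}s,
$$
and set both to zero for $t\notin I$. Under (S11), Hardy's inequality gives
$$
\sum_{i\le k}\Big(\sum_{j\le k}a_1(T_i,T_j)x_j\Big)^2\le4\rho^2\sum_{j\le k:\,T_j\in I}x_j^2.\tag{S12}
$$
An unsampled vertex with time $s$ and variable $g$ will enter through
$$
h(t,(s,g))=a_0(t,s)-\frac\gamma ma_1(t,s)\left\{g\wedge s^{1/4}-\mathbb E(W\wedge s^{1/4})\right\}.
$$
Put $\sigma^2=\gamma^2(1+r/m^2)$. The next lemma replaces the total effect of these vertices by a linear prediction from the sample.

**Lemma S5.** *Let $\tau_1>\cdots>\tau_J$ be deterministic points of $I$ with $\#\{j:\tau_j\le t\}\le\rho t$ for all $t$. Let $Z_1,\ldots,Z_N$, $N=n-k$, be iid pairs, each consisting of a uniform variable on $(0,n)$ and an independent copy of $W$. With $W_i$ independent of these pairs, put*
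$$
\zeta_i=\sum_{l=1}^Nh(\tau_i,Z_l),\qquad V_i'=W_ie^{\zeta_i},\qquad\widehat\zeta_i=\sigma^2\sum_{j<i}\frac{V_j'-r}{\tau_j}.
$$
*Uniformly in the points $\tau_j$, the law of $V'$ is within $o(1)$ in total variation of the law under which $V_i'$, given its predecessors, has density $g_{\widehat\zeta_i}$.*

*Proof.* We have $\mathbb Eh(t,Z_1)=0$ and $|h(t,(s,g))|\le C(1+g\wedge s^{1/4})/(t\vee s)$. Thus $|h(t,\cdot)|\le Ct^{-3/4}$ and $\mathbb Eh(t,Z_1)^2\le C/(nt)$. The usual moment and exponential bounds for sums of bounded independent variables give
$$
\mathbb E\zeta_i^4\le C\tau_i^{-2},\qquad\mathbb E(V_i'-W_i)^2\le C\tau_i^{-1}.\tag{S13}
$$
The hypothesis on the points gives $J\le\rho n$ and
$$
\sum_i\tau_i^{-1}\le C\rho\log n,\qquad\sum_i\tau_i^{-2}\le C\rho^2,\qquad\sum_{j<i}(\tau_j\vee s)^{-2}\le\frac{2\rho}{\tau_i\vee s}.\tag{S14}
$$
Let $\mathcal O_i=\sigma(V_j':j<i)$ and $\bar\zeta_i=\mathbb E[\zeta_i\mid\mathcal O_i]$. By Lemma S3(a,d), the expected squared Hellinger distance between the conditional law of $V_i'$ and $g_{\widehat\zeta_i}$ is at most $C\tau_i^{-2}+C\mathbb E(\bar\zeta_i-\widehat\zeta_i)^2$. By Lemma S1(a), it suffices to prove
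$$
\sum_i\mathbb E(\bar\zeta_i-\widehat\zeta_i)^2\to0.\tag{S15}
$$

We compute $\bar\zeta_i$ by resampling one pair. Let $Z'$ be an independent copy of $Z_1$, and put
$$
\Delta_j=h(\tau_j,Z')-h(\tau_j,Z_1),\qquad L_i=\prod_{j<i}\ell_{\Delta_j}(W_j).
$$
Exchanging $Z_1$ and $Z'$ multiplies $V_j'$ by $e^{\Delta_j}$, and $L_i$ is the density for that change of scale. For bounded $\varphi$, therefore,
$$
\mathbb E[h(\tau_i,Z_1)\varphi(V'_{<i})]=\mathbb E[h(\tau_i,Z')L_i\varphi(V'_{<i})].
$$
By symmetry among the $Z_l$,
$$
\bar\zeta_i=N\,\mathbb E[h(\tau_i,Z')L_i\mid\mathcal O_i].\tag{S16}
$$

The last bound in (S14) gives
$$
\sum_{j<i}h(\tau_j,(s,g))^2\le C\rho\,(1+g\wedge s^{1/4})^2/(\tau_i\vee s).
$$
Hence $\sum_{j<i}\Delta_j^2\le C\rho$ always, and its second moment is at most $C\rho^2/(n\tau_i)$. Write
$$
L_i=1+\sum_{j<i}\Delta_j(W_j-r)+\mathcal R_i.
$$
Given $Z_1$ and $Z'$, the variables $\ell_{\Delta_j}(W_j)-1$ are independent and centered. Expanding their product and using Lemma S3(b) gives $\mathbb E[\mathcal R_i^2\mid Z_1,Z']\le C(\sum_{j<i}\Delta_j^2)^2$.

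Integrating out $Z'$ in (S16) now yields
$$
\bar\zeta_i=\mathbb E\Big[\sum_{j<i}c_{ij}(W_j-r)+\mathcal R_i'\ \Big|\ \mathcal O_i\Big],\qquad c_{ij}=N\,\mathbb E[h(\tau_i,Z')h(\tau_j,Z')],
$$
where $\mathcal R_i'=N\mathbb E_{Z'}[h(\tau_i,Z')\mathcal R_i]$. By the Cauchy–Schwarz inequality,
$$
\mathbb E(\mathcal R_i')^2\le N^2\cdot\frac C{n\tau_i}\cdot\frac{C\rho^2}{n\tau_i}\le\frac{C\rho^2}{\tau_i^2}.
$$
The two terms of $h$ are uncorrelated, and $\operatorname{Var}(W\wedge s^{1/4})=r+O(1/s)$. For $j<i$, this gives
$$
c_{ij}=(1-p)\left\{\gamma^2\Big(\frac1{\tau_j}-\frac1n\Big)+\frac{\gamma^2}{m^2}\int_{\tau_j}^{n/2}\frac{\operatorname{Var}(W\wedge s^{1/4})}{s^2}\,ds\right\}=\frac{\sigma^2}{\tau_j}+O\Big(\frac\rho{\tau_j}+\frac1n\Big).
$$
Thus $\bar\zeta_i-\widehat\zeta_i$ is the conditional expectation, given $\mathcal O_i$, of
$$
\sum_{j<i}\Big(c_{ij}-\frac{\sigma^2}{\tau_j}\Big)(W_j-r)+\sigma^2\sum_{j<i}\frac{W_j-V_j'}{\tau_j}+\mathcal R_i'.
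$$
Sum the second moments of these three terms over $i$. By independence and (S14), the first contributes at most $C(\rho^4\log n+\rho^2)$. By Hardy's inequality, (S13), and (S14), the second contributes at most $C\rho^3\log n$. The third contributes at most $C\rho^4$. Conditional Jensen's inequality proves (S15). ∎

### B. Reduction to a model on the sample

A *shift model* is defined as follows. Draw $T_1,\ldots,T_k$. In decreasing order of $T_i$, put $V_i=W_ie^{M_i}$, where $M_i$ is a function of these times and the values $V_j$ already drawn. Finally, draw independent Poisson counts with means $V_i\mu(T_i)$. Let $\mathbb Q$ be the model with all shifts zero. Its counts have law $\pi^{\otimes k}$. For any values of $T$ and $V$, put
$$
f_i=\sum_{j\le k,\ j\ne i}\left\{a_0(T_i,T_j)-\frac\gamma ma_1(T_i,T_j)(V_j-r)\right\}.
$$

**Proposition S6.** *The law $P_{n,k}$ is within $o(1)$ in total variation of the law of the counts in the shift model with*
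$$
\widehat M_i=f_i+\sigma^2\sum_{j\le k}a_1(T_i,T_j)(V_je^{-f_j}-r).
$$

*Proof.* By Lemma S4(a) and (S10), $\sum_{i\le k}\varepsilon_{R_i}=O_{\mathbb P}(p)$. Lemma S2 lets us take the sampled counts to be conditionally independent Poisson variables with means $V_i\mu(T_i)$, where $V_i=\Lambda_{R_i}/\mu(T_i)$. For $T_i\in I$, we have $V_i=G_{R_i}e^{\eta_{R_i}}$. Put $\zeta_i=\sum_{j>k}h(T_i,(T_j,G_{R_j}))$. We claim that
$$
\sum_{i\le k:\,T_i\in I}(\eta_{R_i}-f_i-\zeta_i)^2\to0\quad\text{in probability}.\tag{S17}
$$

To prove this, first compare $\eta_v^\circ$, for $t_v\in I$, with
$$
\eta_v^*=\sum_{s\ne v}\left\{a_0(t_v,t_s)-\frac\gamma ma_1(t_v,t_s)(G_s-r)\right\}.
$$
By (S7), $\sum_{s\ne v}a_0(t_v,t_s)=\gamma(t_v-v)/v+O_{\mathbb P}(v^{-4/5})$. Also
$$
B_v-\sum_sa_1(t_v,t_s)(G_s-r)=\sum_{s>v}b_s(G_s-r).
$$
Here $b_s=1/s-1/t_s=O_{\mathbb P}(s^{-7/5})$ when $t_s\le n/2$. The remaining indices exceed $n/3$ and have $b_s=1/s$. Given the times, this sum has second moment $O_{\mathbb P}(v^{-9/5}+1/n)$. Lemma S4(b) therefore gives $\sum_{t_v\in I}(\eta_v-\eta_v^*)^2=O_{\mathbb P}(1)$. By (S10), the sum over the sample is $O_{\mathbb P}(p)$.

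Two changes turn $\eta_{R_i}^*$ into $f_i+\zeta_i$. The first truncates and recenters $G_s$ at unsampled vertices. By the bound on eighth moments, the expected number of vertices with $t_s\ge1/\rho$ and $G_s>t_s^{1/4}$ is $O(\rho)$. If there are none, this change is $O(\sum_{s>v}t_s^{-2})=O_{\mathbb P}(1/v)$ at vertex $v$. Its squares sum to $o_{\mathbb P}(1)$ over $t_v\in I$.

The second change replaces $G_{R_j}$ by $V_j$ at sampled vertices. Lemma S4(b) gives $\sum_{t_v\in I}\eta_v^2=O_{\mathbb P}(\log n)$. Applying (S5) in decreasing order of $v$ gives the same bound for $\sum_{t_v\in I}G_v^2(e^{\eta_v}-1)^2$. By (S10) and (S12), the squares of the second change sum to $O_{\mathbb P}(\rho^2p\log n)=o_{\mathbb P}(1)$. This proves (S17).

We now apply Lemma S1(a). Reveal all the times, and then the variables $\psi_v$ in decreasing order of $v$. Record the following quantities as their vertices are reached.

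- For an unsampled vertex $v$ with $t_v\in I$, record $G_v$, with reference density $g_0$. The squared Hellinger distance is at most $Cv^{-2}$.
- For a sampled vertex $v=R_i$ with $T_i\in I$, record $V_i'=V_ie^{-f_i}$, with reference density $g_{\zeta_i}$. Here $\eta_v$ and $f_i$ are already known, and $\zeta_i$ is a function of the earlier record. The squared distance is at most $Cv^{-2}+C(\eta_v-f_i-\zeta_i)^2$.
- For a sampled vertex $v$ with $t_v>n/2$, record its count, with reference law Poisson with mean $W\mu(t_v)$. The squared distance is at most $Cv^{-2}+C\{\sqrt{z_v}-\sqrt{\mu(t_v)}\}^2$.

These bounds follow from Lemma S3, the convexity of $H^2$, and the bound $(\sqrt a-\sqrt b)^2$ for Poisson laws with means $a$ and $b$. Their sum tends to zero in probability by (S17), Lemma S4(c), and (S10). Under (S11), no sampled time lies below $I$.

Under the reference law, condition on sampled times satisfying (S11). The counts with $T_i>n/2$ are independent of $V'$, and $V'$ has the law in Lemma S5. That lemma replaces $\zeta_i$ by $\widehat\zeta_i$ at a cost $o(1)$. Given the times, $V$ is recovered from $V'$ recursively, and in these coordinates the shift is $f_i+\widehat\zeta_i=\widehat M_i$. Drawing the remaining Poisson counts does not increase total variation. ∎

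### C. The likelihood ratio with latent variables

Write $Y_i=(T_i,V_i)$. Since $\sigma^2-\gamma/m=\gamma^2(1-1/m)$, omitting the factors $e^{-f_j}$ from $\widehat M_i$ gives
$$
M_i=\sum_{j\ne i}a(T_i,Y_j),\qquad a(t,(s,g))=a_0(t,s)+\gamma^2(1-1/m)\,a_1(t,s)(g-r).
$$
Let $\mathbb P^\circ$ be the shift model with these $M_i$. Its density with respect to $\mathbb Q$ is $L^\circ=\prod_i\ell_{M_i}(V_i)$. From now on, expectations are under $\mathbb Q$, where the $Y_i$ are iid. Define
$$
\mathcal T=\sum_iM_i(V_i-r)=\sum_{i<j}\mathcal H(Y_i,Y_j),
$$
where $\mathcal H(y,y')=(g-r)a(t,y')+(g'-r)a(t',y)$ for $y=(t,g)$ and $y'=(t',g')$. We have $\mathbb Ea(t,Y_1)=0$ for every $t$, so $\mathbb E[\mathcal H\mid Y_1]=0$.

Both $|a|$ and $|\mathcal H|$ are bounded by the symmetric kernel
$$
b(y,y')=\frac{C(1+g)(1+g')}{t\vee t'\vee\rho^{-1}}.
$$
Direct integration and Hardy's inequality give
$$
\mathbb Eb^2\le\frac{C\log n}{n^2},\quad\mathbb Eb^4\le\frac{C\rho^2}{n^2},\quad\mathbb E\big(\mathbb E[b^2\mid Y_1]\big)^2\le\frac{C\rho}{n^3},\quad\|b\|_{\rm op}\le\frac Cn.\tag{S18}
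$$
Thus $b$ and $\mathcal H$ are diffuse. The summands $M_i(V_i-r)$ are martingale differences in decreasing order of time, so $\mathbb E\mathcal T^2=r\,\mathbb E\sum_iM_i^2=O(1)$. It is enough to prove Theorem 3 along subsequences on which this variance converges, say to $s_1^2$.

**Lemma S7.** *Along such a subsequence, $\log L^\circ=\mathcal T-s_1^2/2+o_{\mathbb Q}(1)$ and $\mathcal T\Rightarrow N(0,s_1^2)$. Moreover, $\mathbb P^\circ$ is within $o(1)$ in total variation of the shift model in Proposition S6.*

*Proof.* De Jong's theorem gives the limit of $\mathcal T$. Given $T_i$, the variable $M_i$ is a sum of independent centered terms. Hence
$$
\mathbb E\sum_iM_i^4\le C\left\{k^2\mathbb Eb^4+k^3\mathbb E(\mathbb E[b^2\mid Y_1])^2\right\}\to0.
$$
Also $V_i$ is independent of $M_i$. It follows that $\max_i|M_i|$, $\sum_iV_i|M_i|^3$, and the martingale sum $\sum_i(V_i-r)M_i^2$ all tend to zero in probability. Expanding $\log\ell_{M_i}(V_i)$ gives
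$$
\log L^\circ=\mathcal T-\frac r2\sum_iM_i^2+o_{\mathbb Q}(1).
$$

Put $a_{ij}=a(T_i,Y_j)$. Then
$$
\sum_iM_i^2=\sum_{i\ne j}a_{ij}^2+\sum_{i,j,l\ \text{distinct}}a_{ij}a_{il}.
$$
The variance of the first sum is at most $C\{k^2\mathbb Eb^4+k^3\mathbb E(\mathbb E[b^2\mid Y_1])^2\}$. In the second moment of the second sum, a term vanishes unless every index in a second position appears at least twice. The surviving terms are four-cycles or involve only three indices. By the Cauchy–Schwarz inequality, their total is at most
$$
Ck^4\|b\|_{\rm op}^2\mathbb Eb^2+Ck^3\mathbb E(\mathbb E[b^2\mid Y_1])^2.
$$
These bounds vanish by (S18). Hence $r\sum_iM_i^2\to s_1^2$ in probability, which proves the expansion.

The lognormal limit of $L^\circ$ has mean one. Therefore $L^\circ$ is uniformly integrable, and $\mathbb P^\circ$ is contiguous to $\mathbb Q$. The summands of $f_j$ are also centered and bounded by $b$, so $\mathbb E\sum_j(1+V_j^2)f_j^2=O(1)$. By (S12),
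$$
\sum_i(\widehat M_i-M_i)^2\le C\rho^2\sum_jV_j^2(e^{-f_j}-1)^2=O_{\mathbb Q}(\rho^2)
$$
with high probability. By contiguity, the left side also tends to zero under $\mathbb P^\circ$. Lemmas S3(a) and S1(a) give the last assertion. ∎

### D. The variance visible in the degrees

Let $\mathsf X=(\mathsf X_1,\ldots,\mathsf X_k)$ be the counts under $\mathbb Q$. Put
$$
\mathcal H_*(\mathsf X_1,\mathsf X_2)=\mathbb E[\mathcal H(Y_1,Y_2)\mid\mathsf X_1,\mathsf X_2],\qquad\mathcal T_*=\mathbb E[\mathcal T\mid\mathsf X]=\sum_{i<j}\mathcal H_*(\mathsf X_i,\mathsf X_j).
$$
Let $\epsilon=1/(\rho n)$ and $I'=[\epsilon,1/2]$. The next lemma identifies $\mathcal H_*$ and recovers the coefficient $1+1/m$ of Eq. (7).

**Lemma S8.** *In $L^2(\pi\otimes\pi)$,*
$$
n\mathcal H_*(x,x')=-\left(1+\frac1m\right)\int_{I'}\frac{p_u(x)p_u(x')}{\pi(x)\pi(x')}\,du+O(1).\tag{S19}
$$
*Consequently $\mathbb E\mathcal T_*^2\to\varsigma^2\lambda^2$.*

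*Proof.* We first evaluate $\mathcal J(u,u')=\sum_xp_u(x)p_{u'}(x)/\pi(x)$. Put $\nu=2r+\alpha$. By (2),
$$
w(x)^2/\pi(x)\sim x^{\nu-1}/\{\alpha\Gamma(r)\Gamma(r+\alpha)\}.
$$
Apply the Abelian theorem for power series at the point $(1-u^\gamma)(1-u'^\gamma)$. As $u,u'\to0$,
$$
\sqrt{uu'}\,\mathcal J(u,u')\sim A\left\{2\cosh\Big(\frac\gamma2\log\frac u{u'}\Big)\right\}^{-\nu},\qquad A=\frac{\Gamma(\nu)}{\alpha\Gamma(r)\Gamma(r+\alpha)}.
$$
A constant multiple of the right side is an upper bound throughout $(0,1/2]^2$. In particular, $\mathcal J(u,u)\le C/u$. Pass to logarithmic coordinates and use $\int_{\mathbb R}\{2\cosh(s/2)\}^{-2\nu}ds=\Gamma(\nu)^2/\Gamma(2\nu)$. Dominated convergence gives
$$
\iint_{I'\times I'}\mathcal J(u,u')^2\,du\,du'\sim\frac{\alpha A^2\Gamma(\nu)^2}{\Gamma(2\nu)}\log n.\tag{S20}
$$

Next write $u=t/n$ and $\xi=(g-r)/(1-u^\gamma)$, with primes for the second argument. The kernel $n\mathcal H$ differs by $O(1)$ in $L^2$ from
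$$
\mathcal H_0=\frac{\mathbf1\{u,u'\in I'\}}{u\vee u'}\left[-\gamma\xi\mathbf1\{u'<u\}-\gamma\xi'\mathbf1\{u<u'\}+\gamma^2(1-1/m)\xi\xi'\right].
$$
Indeed, the centering term in $a_0$ has bounded norm. The region $u'<\epsilon$ contributes $O(\int_\epsilon^1\epsilon u^{-2}du)=O(1)$ to the squared norm. Replacing $g-r$ by $\xi$ contributes $O(\iint(u\vee u')^{2\gamma-2}du\,du')=O(1)$.

The score of a Gamma scale family is $g-r$. Since $p_u$ is a Poisson mixture with scale $u^{-\gamma}-1$,
$$
\mathbb E[\xi\mathbf1\{\mathsf X_1=x\}\mid T_1=nu]=-\alpha u\,\partial_up_u(x).
$$
Fix $x,x'$, and put $F(u)=p_u(x)$ and $\widetilde F(u)=p_u(x')$. With all integrals over $I'$, the quantity $\pi(x)\pi(x')\mathbb E[\mathcal H_0\mid x,x']$ equals
$$
\iint_{u'<u}\{F'(u)\widetilde F(u')+\widetilde F'(u)F(u')\}\,du\,du'+\Big(1-\frac1m\Big)\iint(u\wedge u')F'(u)\widetilde F'(u')\,du\,du'.
$$
The first integral is $F(\tfrac12)\int\widetilde F+\widetilde F(\tfrac12)\int F-2\int F\widetilde F$. For the second, write $u\wedge u'=\epsilon+\int\mathbf1\{s<u\}\mathbf1\{s<u'\}\,ds$. It becomes
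$$
\epsilon\{F(\tfrac12)-F(\epsilon)\}\{\widetilde F(\tfrac12)-\widetilde F(\epsilon)\}+\int\{F(\tfrac12)-F(s)\}\{\widetilde F(\tfrac12)-\widetilde F(s)\}\,ds.
$$
The total coefficient of $\int F\widetilde F$ is $-2+1-1/m=-(1+1/m)$. Every other term is a bounded multiple of a product of two of the functions $p_{1/2}$, $\sqrt\epsilon\,p_\epsilon$, and $\int_{I'}p_u\,du$. These have bounded norms in $\ell^2(1/\pi)$, because $\mathcal J(u,u)\le C/u$ and $\int_{I'}p_u\,du\le\pi$. This proves (S19).

The squared norm of the integral in (S19) is the left side of (S20). Therefore
$$
\mathbb E\mathcal T_*^2=\binom k2\mathbb E\mathcal H_*^2\longrightarrow\frac{\lambda^2}2\Big(1+\frac1m\Big)^2\frac{\alpha A^2\Gamma(\nu)^2}{\Gamma(2\nu)}=\varsigma^2\lambda^2.\qquad∎
$$

### E. Proof of Theorem 3

By Proposition S6 and Lemma S7, $dP_{n,k}/d\pi^{\otimes k}$ differs by $o(1)$ in $L^1$ from $\mathbb E[L^\circ\mid\mathsf X]$. Le Cam and Yang [24] studied when a Gaussian likelihood expansion survives such a conditioning. Here we verify it with two conditionally independent copies.

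Given $\mathsf X$, draw an independent copy $Y'$ of $Y$, and let $\mathcal T'$ be its statistic. The triples $(Y_i,Y_i',\mathsf X_i)$ are iid. Every linear combination of $\mathcal T$, $\mathcal T'$, and $\mathcal T_*$ has a diffuse kernel with conditional mean zero. By de Jong's theorem and the Cramér–Wold device, the three statistics converge jointly to a centered Gaussian vector. Put $s=\varsigma\lambda$. The first two coordinates have variance $s_1^2$, and all other entries of the covariance matrix equal $s^2$. Thus, given the third coordinate, the first two are independent normal variables centered at it, with variance $s_1^2-s^2$.

For bounded continuous $\varphi$, let $\bar\varphi(t)$ be its mean under $N(t,s_1^2-s^2)$. The joint limit gives
$$
\mathbb E\big(\mathbb E[\varphi(\mathcal T)\mid\mathsf X]-\bar\varphi(\mathcal T_*)\big)^2=\mathbb E\big[\{\varphi(\mathcal T)-\bar\varphi(\mathcal T_*)\}\{\varphi(\mathcal T')-\bar\varphi(\mathcal T_*)\}\big]\longrightarrow0.
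$$
Take $\varphi(t)=\min\{e^{t-s_1^2/2},R\}$. By Lemma S7, $\min(L^\circ,R)-\varphi(\mathcal T)\to0$ in $L^1$. As $R\to\infty$, $\bar\varphi(t)$ increases to $e^{t-s^2/2}$, uniformly on compact sets. Uniform integrability of $L^\circ$ and tightness of $\mathcal T_*$ now yield
$$
\frac{dP_{n,k}}{d\pi^{\otimes k}}=\exp(\mathcal T_*-s^2/2)+o_{\mathbb Q}(1),\qquad\mathcal T_*\Rightarrow N(0,s^2).
$$
This limit does not depend on the subsequence, and it proves the assertion about the log likelihood ratio. Finally, with $\mathcal N$ standard normal, bounded convergence gives
$$
d_{\rm TV}(P_{n,k},\pi^{\otimes k})=\mathbb E\Big(1-\frac{dP_{n,k}}{d\pi^{\otimes k}}\Big)_+\longrightarrow\mathbb E\big(1-e^{s\mathcal N-s^2/2}\big)_+=2\Phi(s/2)-1.\qquad∎
$$

## References

[1] A. Clauset, C. R. Shalizi, and M. E. J. Newman, Power-law distributions in empirical data, SIAM Rev. **51**, 661 (2009).

[2] A. D. Broido and A. Clauset, Scale-free networks are rare, Nat. Commun. **10**, 1017 (2019).

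[3] I. Voitalov, P. van der Hoorn, R. van der Hofstad, and D. Krioukov, Scale-free networks well done, Phys. Rev. Research **1**, 033034 (2019).

[4] A.-L. Barabási and R. Albert, Emergence of scaling in random networks, Science **286**, 509 (1999).

[5] B. Bollobás, O. Riordan, J. Spencer, and G. Tusnády, The degree sequence of a scale-free random graph process, Random Struct. Algorithms **18**, 279 (2001).

[6] T. Wang and S. I. Resnick, Consistency of Hill estimators in a linear preferential attachment model, Extremes **22**, 1 (2019).

[7] H. Drees, A. Janßen, S. I. Resnick, and T. Wang, On a minimum distance procedure for threshold selection in tail analysis, SIAM J. Math. Data Sci. **2**, 75 (2020).

[8] T. Wang, Automatic threshold selection leaves finite-degree bias in network power-law fits, arXiv:2611.16817 (2026), with Supplemental Material.

[9] B. D. McKay and N. C. Wormald, The degree sequence of a random graph. I. The models, Random Struct. Algorithms **11**, 97 (1997).

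[10] E. A. Peköz, A. Röllin, and N. Ross, Total variation error bounds for geometric approximation, Bernoulli **19**, 610 (2013).

[11] B. Hajek and S. Sankagiri, Preferential attachment graphs with planted communities, arXiv:1801.06816 (2018).

[12] P. Diaconis and D. Freedman, Finite exchangeable sequences, Ann. Probab. **8**, 745 (1980).

[13] M. Arnese and D. Lacker, Approximate independence of typical marginals of high-dimensional probability measures, arXiv:2611.07460 (2026).

[14] G. Ben Arous and O. Zeitouni, Increasing propagation of chaos for mean field models, Ann. Inst. H. Poincaré Probab. Statist. **35**, 85 (1999).

[15] Y. Han and J. Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341 (2024).

[16] N. Berger, C. Borgs, J. T. Chayes, and A. Saberi, Asymptotic behavior and distributional limits of preferential attachment graphs, Ann. Probab. **42**, 1 (2014).

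[17] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024).

[18] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, 1952), Chapter IX.

[19] H. E. Daniels, The statistical theory of the strength of bundles of threads. I, Proc. R. Soc. London A **183**, 405 (1945).

[20] P. de Jong, A central limit theorem for generalized quadratic forms, Probab. Theory Relat. Fields **75**, 261 (1987).

[21] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003).

[22] B. Roos, On the rate of multivariate Poisson convergence, J. Multivariate Anal. **69**, 120 (1999).

[23] V. Zacharovas and H.-K. Hwang, A Charlier–Parseval approach to Poisson approximation and its applications, Lith. Math. J. **50**, 88 (2010).

[24] L. Le Cam and G. L. Yang, On the preservation of local asymptotic normality under information loss, Ann. Statist. **16**, 483 (1988).
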